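\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Isolated models of canonical threefold singularities}
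\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every canonical threefold singularity can be deformed to an isolated one without changing the crepant divisors over the given point. The fiber of a suitable resolution is preserved, together with its neighborhood to any prescribed order. In particular, the central fiber of any projective crepant resolution of a Gorenstein threefold singularity is also the central fiber of a crepant resolution of an isolated singularity. This answers, in every rank, a realization question which arises in the study of five-dimensional superconformal field theories and which had been treated case by case in low rank. As an application, every K-semistable Fano cone of dimension three with canonical singularities is the stable degeneration of an isolated singularity.
\end{abstract}

\maketitle

\section*{Introduction}

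Let $(X,x)$ be a Gorenstein threefold singularity, let $\pi\colon Y\to X$ be a projective crepant resolution, and put $E=\pi^{-1}(x)$. The exceptional divisors of $\pi$ are of two kinds: the compact ones lie in $E$, and the noncompact ones are contracted to curves of Du Val singularities. Much of the deformation theory of such singularities assumes that the singularity is isolated, so that the second kind is absent \cite{Gross}, \cite{Namikawa}, \cite{FL}, \cite{Imagi}. Yet the standard examples are usually singular along curves. This is so for quotients of $\C^3$, for toric singularities, and for anticanonical cones over weak del Pezzo surfaces.

The same contrast appears in physics. There $E\subset Y$ describes the Coulomb branch of a five-dimensional superconformal field theory, with \textsl{rank} $b_4(E)$ and \textsl{flavor rank} $b_2(E)-b_4(E)$ \cite{IMS}, \cite{XY}, \cite{JKKV}. The Higgs branch is studied through the deformations of the singularity \cite{CSW}, and a curve of Du Val singularities makes the space of these infinite-dimensional. Both points of view lead to the following:

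\begin{question}\label{question}
Is there an isolated singularity with a crepant resolution whose central fiber is $E$, embedded in the same way as in $Y$?
\end{question}

We recall what is known. The product case is classical:

\begin{theorem}[Reid \cite{Reid}, Pinkham \cite{Pinkham}]
Let $E$ be the exceptional curve of the minimal resolution of a Du Val singularity. Then $E$ is the exceptional set of a small resolution of an isolated Gorenstein threefold singularity.
\end{theorem}

The proof pulls back Brieskorn's simultaneous resolution along a general arc. In ranks two and three, Y.-N. Wang \cite{Wang} has recently produced isolated singularities from Coulomb branch data. He uses deformations of positive weight, found by methods adapted to the individual cases, such as explicit equations, Pfaffians and unprojection.

There are two difficulties in general. If $X$ is not a complete intersection, its equations cannot be perturbed freely. Even for a hypersurface, a perturbation may destroy the crepant resolution: $z_1z_2=z_3^2$ in $\C^4$ has one, while $z_1z_2=z_3^2+z_4^{2N+1}$ has none for any $N\ge1$.

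We prove that the answer to Question~\ref{question} is always yes. The result does not require $X$ to be Gorenstein or to have a crepant resolution.

\begin{theorem}[Theorem~\ref{main}]\label{introA}
Let $(X,x)$ be a canonical threefold singularity, let $\pi\colon Y\to X$ be a projective resolution which is crepant over $X-\{x\}$, and let $N\geq 2$. There is a one-parameter deformation $\pi_t\colon Y_t\to X_t$ of $\pi$, constant over $\Spec\cO_{X,x}/\m_x^N$, with the following properties for general $t$.
\begin{enumerate}
\item[\rm(i)] $X_t-\{x\}$ is smooth, and $\pi_t$ is a resolution which is an isomorphism outside $E$.
\item[\rm(ii)] $(X_t,x)$ is canonical, of the same index as $(X,x)$, and the divisors in $E$ have the same discrepancies over $X_t$ as over $X$. In particular, if $\pi$ is crepant then so is $\pi_t$.
\item[\rm(iii)] The local class group of $(X_t,x)$ has rank $b_2(E)-b_4(E)$.
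\end{enumerate}
\end{theorem}

Every canonical threefold singularity has such a resolution. We call $(X_t,x)$ an \textsl{isolated model} of $(X,x)$. By (iii), the entire flavor rank is accounted for by its class group. In the Calabi-Yau case, one isolated model serves for all projective crepant resolutions of $X$ at once (Proposition~\ref{flops}), and tilting bundles carry over to it (Proposition~\ref{tilting}).

An isolated singularity can have a metric tangent cone with nonisolated singularities; see \cite{DS}. In algebraic terms, we obtain the following realization result.

\begin{theorem}[Corollary~\ref{cones}]
Every three-dimensional K-semistable Fano cone with canonical singularities is the degeneration of an isolated canonical singularity along a valuation minimizing the normalized volume.
\end{theorem}

We sketch the proof of Theorem~\ref{introA} when $K_Y$ is trivial. Choose a function $s$ on $X$ and an ample line bundle $L$ on $Y$. Via $T_Y\cong\Omega^2_Y$, the class
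$$ds\wedge c_1(L)\in H^1(Y;\Omega^2_Y)$$
is a first order deformation of $Y$. It extends to a deformation over a disk with coordinate $u$, because the obstructions can be placed in $H^2(Y;\cO_Y)=0$. On a general level surface of $s$, the period of the symplectic form over an exceptional curve $C$ is, to first order, a nonzero multiple of $u(L\cdot C)$. So these curves disappear, and with them the noncompact divisors. The deformation may also change $E$, but this is prevented by the substitution $u=ts^N$.

The deformation of a Poisson variety along $c_1(L)$ is Kaledin's twistor deformation \cite{Kaledin}, which he used to remove the exceptional curves of a symplectic resolution; see also Hitchin \cite{Hitchin}. Here it is applied to a Poisson structure which degenerates along $E$. Substituting a function for a deformation parameter is the device of Reid and Pinkham. It is also used in \cite[Appendix B.2]{Wang}, starting from a given family of negative weight.

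\subsection*{Summary and Outlook}
No finite order neighborhood of the central fiber of a crepant resolution can force a threefold singularity to be nonisolated. Thus the problem of classifying these fibers is the same with or without the assumption of an isolated singularity. Our results are purely geometric, and we do not compare the physical theories attached to $X$ and $X_t$. Some questions remain:
\begin{enumerate}
\item What is the least Tyurina number of an isolated singularity with a given $E$?
\item For which $E$ can this singularity be chosen weighted homogeneous?
\item How are the smoothings of $X_t$, for large $N$, related to those of $X$?
\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{S1} contains standard facts on rational singularities and a lemma on periods. The main theorem is proved in Section~\ref{S2}. Section~\ref{S3} treats weighted homogeneous singularities, and Section~\ref{S4} treats crepant resolutions.

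\subsection*{Notations and Conventions}
The given singularity $(X,x)$ is a germ of a complex algebraic variety. Deformations, Picard groups and class groups are those of analytic germs, along $x$ or along $E$, and representatives are shrunk when necessary. The two-dimensional components of $E$ are $E_1,\dots,E_c$. The remaining exceptional prime divisors of the germ of $Y$ along $E$ are $D_1,\dots,D_k$. A function and its pullback are denoted by the same letter. A smooth point counts as an isolated singularity.

\section{Preliminaries}\label{S1}

\subsection{Resolutions of rational singularities}

\begin{lemma}\label{pic}
Let $\pi\colon Y\to X$ be a resolution of a rational threefold singularity $(X,x)$.
\begin{enumerate}
\item[\rm(i)] The map $c_1\colon\Pic Y\to H^2(E;\Z)$ is an isomorphism.
\item[\rm(ii)] The classes $[E_i]$, $[D_j]$ are linearly independent, and $\Cl(X,x)$ is the quotient of $H^2(E;\Z)$ by their span.
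\item[\rm(iii)] Suppose that $X-\{x\}$ is Gorenstein and that $\pi$ is crepant over it. Let $r>0$ and $m_i$ be integers. Then $rK_X$ is Cartier and each $E_i$ has discrepancy $m_i/r$ if and only if $rc_1(K_Y)=\sum_i m_i[E_i]$ in $H^2(E;\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the exponential sequence, the vanishing of $R^1\pi_*\cO_Y$ and $R^2\pi_*\cO_Y$, and proper base change. Pushforward $\Pic Y\to\Cl(X,x)$ is surjective, and its kernel is generated by the exceptional divisors. A meromorphic function whose divisor is exceptional is a unit on $X$ outside a subset of codimension two, and hence is a unit. This gives (ii). By (i), the equation in (iii) says that $rK_Y\sim\sum_i m_iE_i$. This is equivalent to the stated condition, since the $D_j$ have discrepancy zero.
\end{proof}

\begin{definition}
A resolution $\pi\colon Y\to X$ of a threefold singularity $(X,x)$ is \textsl{admissible} if $X$ has rational singularities, $X-\{x\}$ is Gorenstein, and $\pi$ is projective and is crepant over $X-\{x\}$.
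\end{definition}

A canonical threefold is rational, is Gorenstein outside a finite set, and has a projective crepant modification with only terminal, hence isolated, singularities \cite{Reid}. Shrinking $X$ and resolving the singular points over $x$ gives an admissible resolution.

Put $Z=X_{\rm sing}\cup\{x\}$, so that $\dim Z\le1$. An admissible $\pi$ is an isomorphism over $X-Z$, since a smooth variety has no crepant exceptional divisors.

\begin{lemma}\label{choices}
Let $\pi$ be admissible. After replacing $X$ by an affine neighborhood of $x$, the fibers of $\pi$ over $X-\{x\}$ have dimension at most one, and there exist:
\begin{enumerate}
\item[\rm(i)] a function $s$ with $s(x)=0$ such that the scheme $H=\{s=0\}$ is smooth outside $x$ and $H\cap Z=\{x\}$;
\item[\rm(ii)] a section $\eta$ of $\bigwedge^3T_Y$ which has no zeros over $Z-\{x\}$;
\item[\rm(iii)] an ample line bundle $L$ on $Y$ such that $H^1(Y;L^m)=0$ for all $m\ge0$, and $S=\bigoplus_{m\ge0}H^0(Y;L^m)$ is generated by $S_1$ over $S_0=\cO(X)$.
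\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many fibers have dimension two. For (i), take a general linear combination of generators of the ideal of $x$. By Bertini, $H$ is smooth outside $Z$ and meets $Z$ in a finite set, and we remove the points of this set other than $x$.

For (ii), the coherent sheaf $\pi_*\omega_Y^{-1}$ restricts to the line bundle $\omega_X^{-1}$ on $X-\{x\}$. As $X$ is affine, it has a section which generates it at the generic point of every curve in $Z$. Again we remove finitely many points.

For (iii), take a high power of an ample line bundle. The case $m=0$ holds by rationality.
\end{proof}

\subsection{Periods of symplectic surfaces}
The next lemma is a local form of the fact that a general twistor fiber contains no curves.

\begin{lemma}\label{periods}
Let $u\colon\mathcal V\to\Delta$ be a smooth family of complex surfaces $V_u$, not necessarily compact, with a nowhere vanishing relative holomorphic $2$-form $\omega$ and a line bundle $\mathcal L$. Let $C_0\subset V_0$ be a compact curve with negative definite intersection matrix. Suppose that the Kodaira-Spencer class $\theta\in H^1(V_0;T_{V_0})$ satisfies
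$$\theta\lrcorner\,\omega_0=\lambda\, c_1(\mathcal L|V_0)\in H^1(V_0;\Omega^1_{V_0})\qquad\text{with }\lambda\ne0.$$
Then $C_0$ has a neighborhood $\mathcal N$ in $\mathcal V$ such that, for $u\neq0$, the surface $\mathcal N\cap V_u$ contains no irreducible compact curve $C$ with $\mathcal L\cdot C\ne0$.
\end{lemma}

\begin{proof}
Let $V\subset V_0$ be a compact regular neighborhood of $C_0$. After shrinking $\Delta$, its inclusion extends to a $C^\infty$ embedding $V\times\Delta\to\mathcal V$ over $\Delta$. Let $\mathcal N$ be the interior of the image. The lattice $H_2(V;\Z)$ is negative definite, with the components of $C_0$ as a basis.

For $\alpha\in H_2(V;\Z)$, the period $\varpi_\alpha(u)=\int_\alpha\omega_u$ is holomorphic. It vanishes at $0$, because a form of type $(2,0)$ has zero integral over a complex curve. By Griffiths' formula for the derivative of a period \cite{Griffiths}, $\varpi_\alpha'(0)$ is the integral over $\alpha$ of a form of type $(2,0)+(1,1)$ whose $(1,1)$ part represents $\pm\theta\lrcorner\,\omega_0$. Hence $\varpi_\alpha'(0)$ is a fixed nonzero multiple of $\mathcal L\cdot\alpha$. There are finitely many $\alpha$ with $\alpha^2=-2$. Thus, after shrinking $\Delta$ once more,
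\begin{equation}\label{nonzero}
\varpi_\alpha(u)\ne0\qquad\text{whenever}\quad \alpha^2=-2,\quad \mathcal L\cdot\alpha\neq0,\quad u\ne0.
\end{equation}

Suppose that $C\subset\mathcal N\cap V_u$ is irreducible and compact, with $\mathcal L\cdot C\neq0$. Its class is nonzero, so $C^2<0$. The canonical bundle is trivial, so adjunction gives $C^2=-2$. Since $\int_C\omega_u=0$, we have $u=0$ by \eqref{nonzero}.
\end{proof}

\section{Construction of isolated models}\label{S2}

\subsection{The main theorem and its proof}
Fix an admissible resolution $\pi\colon Y\to X$ and choose $s$, $\eta$, $L$ as in Lemma~\ref{choices}.

\begin{theorem}\label{main}
There exist a flat deformation $u\colon(\cX,x)\to(\C,0)$ of $(X,x)$, an extension of $s$ to $\cX$, and a projective morphism $\Pi\colon\cY\to\cX$ extending $\pi$, with $u\circ\Pi$ smooth, for which the following holds. For $N\ge2$ and $t\in\C$, let $\pi_t\colon Y_t\to X_t$ be the restriction of $\Pi$ to the subspaces defined by $u=ts^N$.
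\begin{enumerate}
\item[\rm(i)] For fixed $N$, the $X_t$ form a flat family and the $Y_t$ form a smooth family along $E$, with $\pi_0=\pi$. The restriction of $\pi_t$ to the subspaces defined by $s^N=0$ is independent of $t$. In particular, so is its restriction over $\Spec\cO_{X_t,x}/\m_x^N$, and $\pi_t^{-1}(x)=E$.
\end{enumerate}
For all but finitely many of the pairs $(N,t)$ with $t\neq0$, we have in addition:
\begin{enumerate}
\item[\rm(ii)] $X_t-\{x\}$ is smooth, and $\pi_t$ is an isomorphism over it.
\item[\rm(iii)] $(X_t,x)$ is a rational singularity. The classes $[E_i]$ and the Chern classes of $Y_t$, viewed in $H^*(E;\Z)$, are the same as for $Y$.
\item[\rm(iv)] $rK_{X_t}$ is Cartier if and only if $rK_X$ is, and in that case the $E_i$ have the same discrepancies over $X_t$ and over $X$.
\item[\rm(v)] $\Cl(X_t,x)=H^2(E;\Z)/\sum_i\Z[E_i]$. This group has rank $b_2(E)-b_4(E)$, and there is an exact sequence
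$$0\to\bigoplus_{j=1}^k\Z[D_j]\to\Cl(X_t,x)\to\Cl(X,x)\to0.$$
\end{enumerate}
\end{theorem}

We call $(N,t)$ \textsl{general} if it is not one of the excluded pairs and $t\ne0$. The germ $(X_t,x)$ is then algebraic, as is every isolated singularity \cite[Theorem 3.8]{Artin}. If $X$ is canonical, then so is $X_t$ by (ii) and (iv). Thus Theorem~\ref{main} implies Theorem~\ref{introA}.

\begin{proof}
We construct a formal deformation of $Y$, replace it by a convergent one, study its discriminant, and then substitute $u=ts^N$.

\smallskip
\noindent\textbf{Step I: A formal deformation.}
In this step $X$ is affine and we use the Zariski topology. For local functions $f,g$ on $Y$, set
\begin{equation}\label{bracket}
\{f,g\}=\langle\eta,\ ds\wedge df\wedge dg\rangle.
\end{equation}
Where $\eta$ and $ds$ are nonzero, this is the Poisson bracket of the symplectic forms $\eta^{-1}/ds$ on the level surfaces of $s$. So the Jacobi identity holds on a dense open set, and hence everywhere. Clearly $\{f,s\}=0$.

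Let $\{U_i\}$ be a finite affine cover trivializing $L$, with transition functions $h_{ij}$. If $U$ is an intersection of some of the $U_i$ and $h\in\cO^*(U)$, write $\log h$ for the image of $h$ in $\cO^*(U)\otimes_\Z\Q$, and put $d\log h=dh/h$. Formula \eqref{bracket} makes sense when $f$ or $g$ is such a logarithm, and its value is again a regular function. The Jacobi identity still holds, as one sees by choosing local holomorphic branches. Therefore
$$\mathfrak g(U)=u\cdot\bigl(\cO^*(U)\otimes_\Z\Q\bigr)\ \oplus\ u^2\cO(U)[[u]]$$
is a pronilpotent Lie algebra over $\Q$. Let $G(U)$ be the group defined on it by the Baker-Campbell-Hausdorff formula, and let $G^n(U)$ be the subgroup of elements of order at least $n$ in $u$. For $n\ge2$, the subgroup $G^n/G^{n+1}\cong\cO_Y$ is central in $G/G^{n+1}$.

The elements $u\log h_{ij}$ form a \v Cech $1$-cocycle with values in $G/G^2$. Suppose that it has been lifted to a cocycle in $G/G^n$, with $n\geq2$, and choose arbitrary further lifts $g_{ij}$ to $G/G^{n+1}$. Then $g_{ij}g_{jl}g_{il}^{-1}$ is a $2$-cocycle with values in $\cO_Y$. By rationality, $H^2(Y;\cO_Y)=0$. So the $g_{ij}$ can be corrected by central elements to form a cocycle. In the limit we obtain a cocycle with values in $G$.

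An element $a\in\mathfrak g(U)$ gives the $\C[[u]]$-algebra automorphism $\exp\{a,\cdot\}$ of $\cO(U)[[u]]$, which fixes $s$. This defines an action of $G(U)$. Put $A_n=\C[u]/(u^{n+1})$. Gluing the schemes $U_i\times\Spec A_n$ by our cocycle gives a compatible system of deformations $\mathfrak Y_n$ of $Y$, each with a distinguished extension of $s$. The Kodaira-Spencer cocycle is $\theta_{ij}=\{\log h_{ij},\cdot\}$. It is tangent to the level surfaces of $s$. On such a surface, wherever $\eta$ and $ds$ are nonzero,
\begin{equation}\label{KS}
\theta_{ij}\lrcorner\,(\eta^{-1}/ds)=-d\log h_{ij}.
\end{equation}

\smallskip
\noindent\textbf{Step II: A convergent deformation with the same first order term.}
Since $H^2(Y;\cO_Y)=0$, the bundle $L$ extends compatibly to line bundles $L_n$ on $\mathfrak Y_n$. By Lemma~\ref{choices}(iii), the rings $\bigoplus_mH^0(\mathfrak Y_n;L_n^m)$ form a compatible system of flat graded deformations of $S$.

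Choose algebra generators $z_1=s,z_2,\dots,z_e$ of $S_0$ which vanish at $x$, and module generators $y_0,\dots,y_\ell$ of $S_1$. Lift them compatibly, taking for $z_1$ the distinguished extension of $s$. Write $S=\C[z,y]/(\mathbf f_0)$, where $\mathbf f_0$ is a row of polynomials homogeneous in $y$. Let $\mathbf r_0$ be a matrix whose columns are homogeneous generators of the relations among these polynomials. By flatness there are homogeneous lifts
$$\mathbf f=\mathbf f_0+u\mathbf f_1+u^2\mathbf f_2,\qquad \mathbf r=\mathbf r_0+u\mathbf r_1+u^2\mathbf r_2,\qquad \mathbf f\cdot\mathbf r=0,$$
with $\mathbf f$ defining the formal deformation. Here $\mathbf f_1,\mathbf r_1$ have entries in $\C[z,y]$, and $\mathbf f_2,\mathbf r_2$ have entries in $\C[[z,u]][y]$.

Keep $\mathbf f_0,\mathbf f_1,\mathbf r_0,\mathbf r_1$ and all degrees in $y$ fixed. Then $\mathbf f\cdot\mathbf r=0$ is a finite system of polynomial equations over $\C[z,u]$ for the coefficients of $\mathbf f_2$ and $\mathbf r_2$. By Artin's theorem \cite[Theorem 1.10]{Artin}, such a system has a solution in algebraic, hence convergent, power series if it has one in $\C[[z,u]]$. Choose a convergent solution and put
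$$\mathcal S=\C\{z,u\}[y]/(\mathbf f).$$
The element $u$ is not a zero divisor in $\mathcal S$. Indeed, if $uw=\mathbf f\alpha$, then $\alpha$ reduces modulo $u$ to a relation among the entries of $\mathbf f_0$. So $\alpha=\mathbf r\beta+u\alpha'$ for some $\beta,\alpha'$, and $w=\mathbf f\alpha'$.

Let $(\cX,x)$ be the germ with local ring $\mathcal S_0$. Let $\cY\subset\cX\times\mathbb P^\ell$ be defined by $\mathbf f$, with projection $\Pi$, and let $\mathcal L=\cO_{\cY}(1)$. Then $\cX$ and $\cY$ are flat deformations of $X$ and $Y$. Since $Y$ is smooth, $u\circ\Pi$ is smooth after shrinking. Extend $s$ as $z_1$. Modulo $u^2$, the pair $(\cY,s)$ agrees with $(\mathfrak Y_1,s)$ over a neighborhood of $x$.

We have $\Pi_*\cO_{\cY}=\cO_{\cX}$. To see this, note that $\Pi_*\cO_{\cY}/u\Pi_*\cO_{\cY}$ embeds in $\pi_*\cO_Y=\cO_X$. So $\cO_{\cX}\to\Pi_*\cO_{\cY}$ is bijective modulo $u$. It is then bijective by Nakayama's lemma, as its target has no $u$-torsion. By Stein factorization, $\Pi$ is an isomorphism outside the analytic subset $\Sigma_0\subset\cX$ over which its fibers have positive dimension.

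\smallskip
\noindent\textbf{Step III: The discriminant.}
Since $u,s$ is a regular sequence on $\cX$, the map
$$\Phi=(s,u)\colon\cX\to\C^2$$
is flat. Its central fiber is $H$. Let $\Sigma$ be the union of $\Sigma_0$ and the set where $\Phi$ is not smooth. By Lemma~\ref{choices}(i), $\Sigma\cap H\subseteq\{x\}$. We may therefore choose representatives so that $\Sigma$ is finite over a ball $B\subset\C^2$ centered at $0$. Then $\mathcal D=\Phi(\Sigma)$ is an analytic subset of $B$. We claim that $\mathcal D\neq B$.

The regular function $s$ on $Y$ has finitely many critical values. Choose a regular value $a\ne0$ with $(a,0)\in B$. Then $\Phi\circ\Pi$ is smooth along its fiber over $(a,0)$. Let $p$ be one of the finitely many points of $\Sigma$ over $(a,0)$. The map $\Pi$ cannot be an isomorphism over $p$, for then $\Phi$ would be smooth at $p$. Thus $p\in Z-\{x\}$ and $C_0=\pi^{-1}(p)$ is a curve. It is contracted to a point by a bimeromorphic morphism from the smooth surface $\{s=a\}\subset Y$. Hence its intersection matrix is negative definite.

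By Lemma~\ref{choices}(ii), $\eta^{-1}$ is a nowhere vanishing $3$-form on $Y$ near $C_0$. The Grauert-Riemenschneider theorem gives $R^1\pi_*\omega_Y=0$, so $R^1\Pi_*\omega_{\cY/\C}=0$ near $p$ by Nakayama's lemma. Hence $\eta^{-1}$ extends to a generator of $\omega_{\cY/\C}$ near $C_0$. Dividing it by $ds$ gives a nowhere vanishing relative $2$-form on the smooth family of surfaces
$$u\colon\mathcal V\to\Delta,$$
where $\mathcal V$ is a neighborhood of $C_0$ in $\{s=a\}\subset\cY$. By Step II and \eqref{KS}, this family satisfies the hypothesis of Lemma~\ref{periods}.

Let $q\in\cX$ be close to $p$, with $s(q)=a$ and $u(q)\ne0$. By properness, $\Pi^{-1}(q)$ lies in the neighborhood $\mathcal N$ given by that lemma. The bundle $\mathcal L$ has positive degree on every curve in $\Pi^{-1}(q)$. So this projective fiber contains no curve, and $\Pi$ is an isomorphism over $q$. As $\Phi\circ\Pi$ is smooth near $C_0$, the map $\Phi$ is smooth at $q$. Thus $q\notin\Sigma$.

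Since $\Sigma\to B$ is finite, any point of $\Sigma$ over $(a,u)$, for small $u$, is close to one of the points $p$. We conclude that $(a,u)\notin\mathcal D$ for small $u\ne0$. This proves the claim.

\smallskip
\noindent\textbf{Step IV: Substitution.}
Proof of (i): The family of the $X_t$ is the pullback of the flat map $\Phi$ by $(s,t)\mapsto(s,ts^N)$. It is therefore flat over the $(s,t)$-plane, and so over the $t$-line. Since $N\geq2$ and $s$ vanishes on $E$, we have $d(u-ts^N)=du\ne0$ at each point of $E$. So the $Y_t$ form a smooth family along $E$. The remaining assertions follow from the equality of ideals
$$(u-ts^N,\ s^N)=(u,\ s^N).$$

Proof of (ii): By Step III, the germ of $\mathcal D$ at $0$ contains only finitely many irreducible curve germs. The smooth germs $\gamma_{N,t}=\{u=ts^N\}$, for $t\neq0$, are pairwise distinct. So all but finitely many of them meet $\mathcal D$ at most in the origin. For these, $X_t=\Phi^{-1}(\gamma_{N,t})$ satisfies
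$$X_t\cap\Sigma\subseteq H\cap\Sigma\subseteq\{x\}.$$
Outside $\Sigma$, the map $\Phi$ is smooth and $\Pi$ is an isomorphism. This proves (ii).

Proof of (iii): The germ $X_t$ is flat over $\gamma_{N,t}$ with Cohen-Macaulay central fiber $H$. Hence it is Cohen-Macaulay, and it is normal by (ii). Let $Y^{(1)}$ be the divisor $s=0$, which is common to $Y$ and $Y_t$. The sequence
$$0\to\cO_Y\xrightarrow{\ s\ }\cO_Y\to\cO_{Y^{(1)}}\to0$$
shows that $R^i\pi_*\cO_{Y^{(1)}}=0$ for $i>0$. The same sequence on $Y_t$ then shows that $s$ acts surjectively on $R^i\pi_{t*}\cO_{Y_t}$ for $i>0$. These sheaves vanish at $x$ by Nakayama's lemma, so $(X_t,x)$ is rational.

In the smooth total space of the family $\{Y_t\}$, each $E_i\times\C$ is a Cartier divisor. Its class, and the Chern classes of the relative tangent bundle, restrict to classes on $E\times\C$. Their restrictions to $E\times\{t\}$ do not depend on $t$.

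Proof of (iv) and (v): By (ii), the $E_i$ are the only exceptional divisors of $\pi_t$. Their number is $b_4(E)$. Now apply Lemma~\ref{pic} to $\pi$ and to $\pi_t$, and use (iii).
\end{proof}

\subsection{Examples and limits of the result}

\begin{example}
Let $X=\{z_1z_2=z_3^2\}\times\C$, and let $s$ be the coordinate on the second factor. One can take $\cX=\{z_1z_2=z_3^2-u^2\}\times\C$. The isolated models are then Reid's pagodas $z_1z_2=z_3^2-t^2s^{2N}$ \cite{Reid}. The exponent is even because the deformation was constructed on $Y$.
\end{example}

\begin{example}
Let $E$ be a weak del Pezzo surface, let $Y$ be the total space of $K_E$, and let $X$ be the anticanonical cone. Each $(-2)$-curve on $E$ gives a noncompact exceptional divisor. In $Y_t$ these divisors are absent, and $E$ is the whole exceptional set. The class group of $X_t$ is $\Pic E/\Z K_E$.
\end{example}

\begin{remark}
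(i) If $(X,x)$ is not isolated, it has infinitely many nonisomorphic isolated models. Indeed, the Jacobian ideals of $X_t$ and $X$ agree modulo $\m_x^{N-1}$, so the singular scheme of $X_t$ has length at least $N-1$.

\smallskip\noindent
(ii) Theorem~\ref{introA} fails in dimension four. The singularity $\frac13(1,1,1)\times\C$ has a crepant resolution, but it is rigid by Schlessinger's theorem \cite{Schlessinger}.

\smallskip\noindent
(iii) One cannot replace canonical by log terminal and ask for a $\Q$-Gorenstein deformation to an isolated singularity. The index one cover of $\frac13(1,1)\times\C$ is smooth, so all of its $\Q$-Gorenstein deformations are trivial.
\end{remark}

\section{The weighted homogeneous case}\label{S3}

Suppose that $X=\Spec R$, where $R=\C[z_1,\dots,z_e]/(f_1,\dots,f_n)$, and that $x$ is the origin. Assume that $z_i$ has real weight $w_i>0$ and that $f_j$ is homogeneous of weight $d_j$. The function $s$ need not be homogeneous, and these coordinates are unrelated to those of Section~\ref{S2}. Assume that $(X,x)$ has an admissible resolution.

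\begin{theorem}\label{graded}
Let $(N,t)$ be general, with $N\min_iw_i>\max_jd_j$. Then $\cO_{X_t,x}$ has a valuation $v$, centered at $x$, with $\gr_v\cO_{X_t,x}\cong R$ as graded rings.
\end{theorem}

\begin{proof}
Put $A=\cO_{X_t,x}$, with maximal ideal $\m$. By Theorem~\ref{main}(i), $A/\m^N\cong\cO_{X,x}/\m_x^N$. Lift the $z_i$ to elements $z_i'\in\m$. They generate $\m$, since $N\geq2$. Let $\mathcal F^\lambda\subseteq A$ be the ideal generated by the monomials in the $z_i'$ of weight at least $\lambda$. Then
$$f_j(z')\in\m^N\subseteq\mathcal F^{N\min w_i}.$$
By the assumption on $N$, the map $z_i\mapsto z_i'$ induces a surjection $R\to\gr_{\mathcal F}A$.

We have $\mathcal F^\lambda\subseteq\m^{\lceil\lambda/\max w_i\rceil}$. So the length of $A/\mathcal F^\lambda$ grows at least as fast as a positive multiple of $\lambda^3$. Since $R$ is a three-dimensional domain, in any proper graded quotient of $R$ the part of weight less than $\lambda$ has dimension $O(\lambda^2)$. Hence the surjection is an isomorphism. As $\gr_{\mathcal F}A$ is a domain, the order function of $\mathcal F$ is a valuation.
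\end{proof}

For integer weights, the Rees algebra of $\mathcal F$ exhibits $X_t$ as a deformation of $X$ of positive weight. Thus a deformation of positive weight to an isolated singularity with the same central fiber $E$ exists in every rank.

\begin{corollary}\label{cones}
Let $(X,\xi)$ be a three-dimensional K-semistable Fano cone with canonical singularities. There are an isolated canonical singularity $(X',x)$ and a valuation $v$ minimizing its normalized volume, such that the degeneration of $X'$ induced by $v$ is $(X,\xi)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{graded} with the weights defined by $\xi$, and let $X'$ be an algebraic representative of $X_t$. Passing between the algebraic and analytic local rings does not change the associated graded ring. That ring is finitely generated of dimension three, so $v$ is an Abhyankar valuation and hence is quasi-monomial.

By Li and Xu \cite[Theorem 1.3]{LX}, a quasi-monomial valuation on a klt germ minimizes the normalized volume if its associated graded ring is finitely generated and it induces a degeneration to a K-semistable Fano cone. This applies to $v$.
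\end{proof}

\section{The local Calabi-Yau case}\label{S4}

In this section $X$ is Gorenstein, $\pi\colon Y\to X$ is a projective crepant resolution, and $(N,t)$ is general. By Theorem~\ref{main}, $\pi_t\colon Y_t\to X_t$ is a projective crepant resolution of an isolated Gorenstein singularity. The identification $\Pic Y_t\cong H^2(E;\Z)\cong\Pic Y$ preserves the ample cone and all intersection numbers with compact curves and surfaces. The numbers $c_2\cdot E_i$ are also unchanged. This answers Question~\ref{question}. We now show that the same $X_t$ works for the other crepant resolutions of $X$.

\begin{proposition}\label{flops}
Let $Y^+\to X$ be any projective crepant resolution. Then $X_t$ has a crepant resolution $Y_t^+\to X_t$ which agrees with $Y^+\to X$ over the subspace $s^N=0$.
\end{proposition}

\begin{proof}
The map $Y\dashrightarrow Y^+$ is a composite of flops over $X$ between smooth threefolds \cite[Theorems 6.15 and 6.38]{KM98}. We show by induction that each of these threefolds is the central fiber of a space $\cY^+$ which is proper over $\cX$, smooth over the $u$-disk, and isomorphic to $\cX$ outside $\Sigma$.

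It suffices to treat one flop $Y\to W\leftarrow Y^+$. By \cite[Theorem 11.10]{KM92}, a threefold flopping contraction extends to any deformation of its source, and the flop of the extension exists and commutes with base change. So we have $\cY\to\mathcal W\leftarrow\cY^+$, and $\cY^+$ has central fiber $Y^+$. The coordinate functions of $\cX$ descend from $\cY$ to $\mathcal W$, so $\Pi$ factors through $\mathcal W$. Over $\cX-\Sigma$, the map $\cY\to\mathcal W$ is an isomorphism, and the flop changes nothing. This completes the induction.

Define $Y_t^+\subset\cY^+$ by $u=ts^N$. Step IV of the proof of Theorem~\ref{main} applies to it without change.
\end{proof}

Next we pass to the completed local rings of $X$ and $X_t$, and regard $Y$ and $Y_t$ as projective schemes over them. A vector bundle $\cT$ is \textsl{tilting} if $H^i(\mathcal End\,\cT)=0$ for $i>0$, and $R\Hom(\cT,K)\neq0$ for every nonzero $K\in D^-_{\rm coh}$.

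\begin{proposition}\label{tilting}
If $\cT$ is a tilting bundle on $Y$, there is a tilting bundle $\cT_t$ on $Y_t$ with
$$\End(\cT_t)/s^N\End(\cT_t)\cong\End(\cT)/s^N\End(\cT).$$
In particular, the two endomorphism algebras have the same quiver.
\end{proposition}

\begin{proof}
For $n\le N$, let $Y^{(n)}$ be the subscheme $s^n=0$, which is common to $Y$ and $Y_t$. Multiplication by $s$ on $\mathcal End\,\cT$ shows that
\begin{equation}\label{van}
H^i(Y^{(1)};\mathcal End\,\cT|Y^{(1)})=0\qquad\text{for } i>0.
\end{equation}
The case $i=2$ allows us to extend $\cT|Y^{(N)}$ successively to the subschemes $s^n=0$ of $Y_t$, for all $n>N$. By Grothendieck's existence theorem, these extensions come from a bundle $\cT_t$ on $Y_t$. By \eqref{van} and Nakayama's lemma, $H^i(Y_t;\mathcal End\,\cT_t)=0$ for $i>0$. Both quotients in the statement are therefore equal to $\End(\cT|Y^{(N)})$. Since $s^N$ lies in the square of the radical of each algebra, the quivers agree.

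Finally, suppose that $R\Hom(\cT_t,K)=0$, and let $K_1$ be the derived restriction of $K$ to $Y^{(1)}$. Then $R\Hom(\cT|Y^{(1)},K_1)=0$. Pushing forward to $Y$, where $\cT$ is tilting, gives $K_1=0$. Every closed point of $Y_t$ lies in $Y^{(1)}$, so $K=0$ by Nakayama's lemma.
\end{proof}

\begin{example}
Let $\Gamma\subset SL_3(\C)$ be any finite subgroup, and let $X=\C^3/\Gamma$. By \cite{BKR}, the $\Gamma$-Hilbert scheme is a projective crepant resolution, and it carries a tilting bundle whose endomorphism algebra is the skew group ring. Take $N$ large. Then $X_t$ is an isolated Gorenstein singularity with the following properties.
\begin{enumerate}
\item[\rm(i)] It has a crepant resolution whose central fiber is that of the $\Gamma$-Hilbert scheme.
\item[\rm(ii)] This resolution has a tilting bundle whose quiver is the McKay quiver of $\Gamma$.
\item[\rm(iii)] The rank of its class group is $n_1-n_2$. Here $n_i$ is the number of conjugacy classes of age $i$, which equals $b_{2i}(E)$ by \cite{IR}.
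\item[\rm(iv)] Its stable degeneration is the flat cone $\C^3/\Gamma$.
\end{enumerate}
\end{example}

\end{document}
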